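# Hopping on Every Affine Dynkin Diagram: Non-Commutative Verlinde Formulas and Their Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase model realizes $su(n)$ affine fusion at all levels at once, and its non-commutative Verlinde formula is known in every genus. We construct a phase model on every affine Dynkin diagram. Its integrals of motion are finite, level-independent polynomials in boson operators. Their matrix elements are the fusion coefficients of an arbitrary simple Lie algebra or, on a twisted diagram, the twisted NIM-reps. For the classical diagrams we give explicit double-row transfer matrices. Verlinde dimensions of any genus follow from one handle operator that serves at all levels. We also prove a converse, apparently new even for $su(n)$. Every polynomial operator commuting with a single non-constant integral is a combination of non-commutative characters and powers of the level, up to finitely many matrix elements. In the norm closure, the conserved quantities are the continuous class functions, up to compact operators.

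## 1. Introduction

The primary fields of a Wess-Zumino-Novikov-Witten (WZNW) model multiply according to affine fusion. This product depends on a simple Lie algebra $\mathfrak g$ and a level $k$, and in conformal field theory each level is a separate model.

For $su(n)$, Korff and Stroppel [15] found all the levels inside one system, the phase model [3] of bosons hopping on a ring. The level is the particle number, and the fusion matrices are blocks of non-commutative Schur polynomials. Walton [22, 23] extended their formula to any genus and number of points, and used it to discuss threshold levels [4] and threshold weights [21]. He asked in [23] for a phase model for every simple Lie algebra. He also asked whether the non-negative integer matrix representations (NIM-reps) of boundary conformal field theory can be realized in the same way.

Andersen and Stroppel [1] described $sp(2n)$ fusion by non-commutative symmetric functions. Open $q$-boson chains with scalar boundary matrices, and their deformed fusion rings, are studied in [6, 8]. At a fixed level, the signed reflection algorithm for fusion is classical [14, 20], and twisted versions [12, 13] and deformations [7, 9] are known for all types. For $su(n)$, Fei [11] has recently obtained polytope formulas for threshold levels. We know of no phase model for the forked or exceptional diagrams, and of no determination of all its conserved quantities on any diagram.

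Section 2 constructs the model on every affine diagram. This answers the first question of [23], and the second for all NIM-reps attached to symmetries of the Dynkin diagram of $\mathfrak g$. The construction is elementary: it adds a locality property to the known reflection algorithm. Section 3 gives the transfer matrices of the six classical families other than the ring. Section 4 treats higher genus and level-dependence. Section 5 proves the converse, and Section 6 concludes.

## 2. Phase-Model Realization of Affine Fusion and NIM-Reps

Let $\sigma$ be a symmetry of the Dynkin diagram of $\mathfrak g$, and let $\hat{\mathfrak g}$ be the associated affine algebra, twisted if $\sigma\ne1$. Every affine diagram arises in this way [14]. Its nodes are labelled by $I=\{0,\dots,r\}$.

Affine weights are taken modulo the imaginary root. They form the lattice $\hat P$ of all $\xi=\sum_i\xi_i\Lambda^i$ with integer Dynkin labels $\xi_i$. The level of $\xi$ is ${\rm lev}\,\xi=\sum_ia_i^\vee\xi_i$, where the $a_i^\vee$ are the comarks, and $\rho=\sum_i\Lambda^i$ has level $h^\vee$. The reflections $w_i\xi=\xi-\xi_i\alpha_i$ generate the affine Weyl group $W$. For $J\subsetneq I$, those with $i\in J$ generate a finite group $W_J$.

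On the lattice $\hat P_0$ of level-0 weights, $W$ acts irreducibly through a finite Weyl group $\bar W$. Let $R$ be the ring of invariant Laurent polynomials
$$f=\sum_{\beta\in\hat P_0}f_\beta\,e^\beta ,$$
viewed as functions on the torus $\mathbb T_0={\rm Hom}(\hat P_0,U(1))$. The character of the $\mathfrak g$-representation $L(\lambda)$, restricted to the $\sigma$-fixed Cartan subalgebra $\mathfrak h^\sigma$, is an element $\chi_\lambda\in R$. For $\sigma=1$ these form a basis of $R$.

Put $\mu_i$ bosons on node $i$. The orthonormal states $|\mu\rangle$ are then labelled by the dominant weights $\mu\in\hat P_+$. The operator $\varphi_i^\dagger$ adds a boson at node $i$, $\varphi_i$ removes one or gives $0$, and $N_i$ counts them. These operators generate the phase algebra $\Phi$. It contains the level operator and the projectors onto empty nodes,
$$\hat k=\sum_ia_i^\vee N_i,\qquad \pi_i=1-\varphi_i^\dagger\varphi_i .$$
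Write $\varphi_i^{[m]}=(\varphi_i^\dagger)^m$ for $m\ge0$, $\varphi_i^{[m]}=\varphi_i^{-m}$ for $m<0$, and $\varphi^{[\beta]}=\prod_i\varphi_i^{[\beta_i]}$. Thus $\varphi^{[\beta]}|\mu\rangle=|\mu+\beta\rangle$ if $\mu+\beta$ is dominant, and it is $0$ otherwise.

For $\xi$ of non-negative level, put $[\xi]={\rm sgn}(w)\,|w(\xi+\rho)-\rho\rangle$ if some $w\in W$ makes $w(\xi+\rho)-\rho$ dominant. Such a $w$ is unique. If there is none, then $\xi+\rho$ is fixed by a reflection, and we put $[\xi]=0$. The *non-commutative character* of $f\in R$ is defined by
$$s(f)\,|\mu\rangle=\sum_\beta f_\beta\,[\mu+\beta],\qquad s_\lambda:=s(\chi_\lambda).\tag{1}$$

We use the following published facts ([14, Theorems 13.8 and 13.9], [2, 12]). Fix $k\ge0$ and put $\kappa=k+h^\vee$. Let $P_+^k$ be the set of highest weights of $\mathfrak g$ allowed at level $k$, and $S$ the modular matrix. For $\sigma$-invariant $\tau\in P_+^k$, set
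$$E_\tau(\xi)=\sum_{w\in\bar W}{\rm sgn}(w)\exp\!\big(-2\pi{\rm i}\,(w\bar\xi,\ \tau+\rho_{\mathfrak g})/\kappa\big),$$
where $\bar\xi$ is the restriction of $\xi$ to $\mathfrak h^\sigma$, and $\rho_{\mathfrak g}$ is the Weyl vector of $\mathfrak g$. This function is $W$-antisymmetric on the weights of level $\kappa$. With $\mu\in\hat P_+$ of level $k$, the matrix $\psi_{\mu\tau}={\rm const}\cdot E_\tau(\mu+\rho)$ is square and unitary, and it equals $S$ when $\sigma=1$. The numbers
$${}^{(k)}N_{\lambda,\mu}^{\nu}=\sum_\tau\psi_{\mu\tau}\,\frac{S_{\lambda\tau}}{S_{0\tau}}\,\overline{\psi_{\nu\tau}}\qquad(\lambda\in P_+^k)\tag{2}$$
are the fusion coefficients when $\sigma=1$ [19]. Otherwise they form the $\sigma$-twisted NIM-rep.

Let the range $\ell$ of $f$ be the largest $|\beta_i|$ with $f_\beta\neq0$ and $i\in I$.

**Theorem 1.** *On every affine diagram, $s$ is an injective $*$-homomorphism from $R$ into $\Phi$, and $\|s(f)\|\le\max|f|$. Each $s(f)$ commutes with $\hat k$ and is given by the finite sum*
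$$s(f)=\sum_{\mu\in\{0,\dots,\ell\}^I}\ \sum_\nu\ \langle\nu|s(f)|\mu\rangle\ \varphi^{[\nu]}\Big(\prod_{i:\ \mu_i<\ell}\pi_i\Big)\varphi^{[-\mu]}.\tag{3}$$
*For every $k$, every $\lambda\in P_+^k$ and all states $\mu,\nu$ of level $k$,*
$$\langle\nu|\,s_\lambda\,|\mu\rangle={}^{(k)}N_{\lambda,\mu}^\nu.\tag{4}$$

*Proof.* We first establish locality:

> **(L)** If $J\subsetneq I$ and $\mu_i\ge\ell$ for all $i\notin J$, then every $[\mu+\beta]$ in (1) can be computed using $W_J$ alone.

Every real coroot is $W$-conjugate to a simple one, and the support of $f$ is $W$-stable. So $|\langle\beta,\gamma^\vee\rangle|\le\ell$ for all real coroots $\gamma^\vee$. If $\gamma^\vee$ is positive and involves some $\alpha_i^\vee$ with $i\notin J$, it follows that
$$\langle\mu+\rho+\beta,\gamma^\vee\rangle\ge\mu_i+1-\ell>0 .$$
The group $W_J$ permutes these coroots. Hence an element of $W_J$ that makes the labels of $\mu+\rho+\beta$ in $J$ non-negative leaves all the other labels positive. This proves (L).

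Take $J=I\setminus\{i\}$. Since $W_J$ fixes $\Lambda^i$, we get $s(f)\varphi_i^\dagger|\mu\rangle=\varphi_i^\dagger s(f)|\mu\rangle$ whenever $\mu_i\ge\ell$. Given any state $|\eta\rangle$, put $\mu_i=\min(\eta_i,\ell)$. Then $s(f)|\eta\rangle=\varphi^{[\eta-\mu]}s(f)|\mu\rangle$. On the right side of (3), only this $\mu$ contributes to the action on $|\eta\rangle$, and it gives the same vector. This proves (3). When all $\mu_i\geq\ell$, we have $s(f)|\mu\rangle=\sum_\beta f_\beta|\mu+\beta\rangle$, so $s$ is injective.

Finally, the functional $|\mu\rangle\mapsto E_\tau(\mu+\rho)$ sends $[\xi]$ to $E_\tau(\xi+\rho)$, by antisymmetry. By the invariance of $f$,
$$\sum_\beta f_\beta E_\tau(\xi+\beta)=f(t_\tau)\,E_\tau(\xi),$$
where $t_\tau\in\mathbb T_0$ is the point $\beta\mapsto\exp(-2\pi{\rm i}(\bar\beta,\tau+\rho_{\mathfrak g})/\kappa)$. Unitarity of $\psi$ now gives, at each level,
$$\langle\nu|s(f)|\mu\rangle=\sum_\tau\psi_{\mu\tau}\,f(t_\tau)\,\overline{\psi_{\nu\tau}}.\tag{5}$$
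So $s$ is a $*$-homomorphism with the stated bound. Weyl's character formula gives $\chi_\lambda(t_\tau)=S_{\lambda\tau}/S_{0\tau}$, and (4) follows. ∎

The simplest integrals are easy to write down. If every $\beta$ in the support of $f$ has labels in $\{0,\pm1\}$, no reflection is needed, and
$$s(f)=\sum_\beta f_\beta\,\varphi^{[\beta]}.\tag{6}$$
For $su(n)$, this gives the non-commutative elementary symmetric polynomials of [15]. By the Jacobi-Trudi formula, $s_\lambda$ is then the Korff-Stroppel Schur polynomial.

On any diagram, let $O\subset\hat P_0$ consist of the $W$-images of the shortest simple roots. By the Cauchy-Schwarz inequality, $\beta\in O$ has $\beta_j\ge-1$ unless $\beta=-\alpha_j$. Also $[\mu-\alpha_j]=-|\mu\rangle$ when $\mu_j=0$. Therefore
$$s\Big(\sum_{\beta\in O}e^\beta\Big)=\sum_{\beta\in O}\varphi^{[\beta]}-\sum_{j:\ \alpha_j\in O}\pi_j .\tag{7}$$
Fixed-level formulas of this kind appear in [7, 9]. Equation (7) supplies an explicit Hamiltonian in every type, including $E_8$.

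For example, take $G_2$, with comarks $(1,2,1)$. The 7-dimensional representation gives
$$s_{\mathbf 7}=\big(\varphi_2^\dagger\varphi_0+\varphi_1^\dagger\varphi_0\varphi_2+\varphi_2^{\dagger2}\varphi_1+{\rm h.c.}\big)+\varphi_2^\dagger\varphi_2 .$$
Bosons now merge and split as well as hop. At level 1, $|\Lambda^0\rangle\mapsto|\Lambda^2\rangle$ and $|\Lambda^2\rangle\mapsto|\Lambda^0\rangle+|\Lambda^2\rangle$, which is the Fibonacci rule.

For $su(3)$ with charge conjugation, the diagram is $A_2^{(2)}$, with comarks $(1,2)$. The single operator
$$s_{\mathbf 3}=\varphi_0^{\dagger2}\varphi_1+\varphi_1^\dagger\varphi_0^2+\varphi_0^\dagger\varphi_0$$
contains the twisted NIM-rep graphs of all levels.

## 3. Transfer Matrices for the Classical Diagrams

Apart from the ring, a classical affine diagram is a chain with two ends. In terms of orthonormal vectors $\epsilon_1,\dots,\epsilon_r$, we have $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $1\le j<r$. Each end is of one of three kinds:

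| kind | C | B | D (fork) |
|---|---|---|---|
| right end, $\alpha_r$ | $2\epsilon_r$ | $\epsilon_r$ | $\epsilon_{r-1}+\epsilon_r$ |
| left end, $\alpha_0$ | $-2\epsilon_1$ | $-\epsilon_1$ | $-\epsilon_1-\epsilon_2$ |

The pairs CC, DB, DD, BB, DC and BC give $C_r^{(1)}$, $B_r^{(1)}$, $D_r^{(1)}$, $D_{r+1}^{(2)}$, $A_{2r-1}^{(2)}$ and $A_{2r}^{(2)}$, respectively. Put $p=2$ if the left end is a fork, and $p=1$ otherwise. Put $q=r-1$ if the right end is a fork, and $q=r$ otherwise. We assume $p<q$. This omits only $A_2^{(2)}$, treated above, and diagrams already counted.

The bulk nodes $p,\dots,q-1$ carry the usual Lax matrices of the phase model:
$$L_j(u)=\begin{pmatrix}1&u\varphi_j^\dagger\\ \varphi_j&u\end{pmatrix},\qquad M(u)=L_{q-1}(u)\cdots L_{p+1}(u)\,L_p(1).$$
Rows and columns are indexed by $0,1$. The adjoint $\dagger$ transposes matrices and leaves $u$ fixed. Put $y=u+u^{-1}$.

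The ends carry operator-valued boundary matrices. If the end is a single node, with operators $\varphi,\varphi^\dagger,\pi$, we take
$$K^{\rm C}(u)=\begin{pmatrix}u^{-1}&\varphi^\dagger\\ \varphi&u\end{pmatrix},\qquad K^{\rm B}(u)=\begin{pmatrix}u^{-1}-\pi&\varphi^{\dagger2}\\ \varphi^2&u\end{pmatrix}.$$
If it is a fork with nodes $a,b$, we take
$$K^{\rm D}(u)=\begin{pmatrix}u^{-1}U-\pi_a-\pi_b&V^\dagger\\ V&uU\end{pmatrix},\qquad\begin{aligned}U&=y+\varphi_a^\dagger\varphi_b+\varphi_b^\dagger\varphi_a,\\ V&=y\,\varphi_a\varphi_b+\varphi_a^2+\varphi_b^2 .\end{aligned}$$
Let $K(u)$ be the matrix of the right end. Let $\tilde K(u)$ be the matrix of the left end, with $u$ replaced by $u^{-1}$ and the two diagonal entries exchanged. Define
$$T(u)=u^{\,p+1-q}\ {\rm tr}\big(\tilde K(u)\,M(u)^\dagger K(u)\,M(u)\big).\tag{8}$$
The double-row form is Sklyanin's [18]. Operator-valued matrices at a fork have a precedent in the relativistic Toda chain [16].

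**Theorem 2.** *For all six families, $T(u)=s(f_u)$, where*
$$f_u=\prod_{j=1}^r\big(y+e^{\epsilon_j}+e^{-\epsilon_j}\big).$$
*In particular, $[T(u),T(v)]=0$.*

*Proof.* Let the support of a node be the set of coordinates occurring in its simple root. We show that both sides equal
$$\sum_{\mathcal D}\ \sum_c\ y^{z}\ \varphi^{[c]}\prod_{i\in\mathcal D}(-\pi_i).\tag{9}$$
Here $\mathcal D$ runs over sets of nodes with pairwise disjoint supports, ends of kind C being excluded. The vector $c=\sum_jc_j\epsilon_j$ has $c_j\in\{0,\pm1\}$ and vanishes on the supports of $\mathcal D$. The exponent $z$ counts its other zero coordinates.

*The operator $s(f_u)$.* By (1), $s(f_u)|\mu\rangle$ is the sum of $[\mu+c]$ over all $c\in\{0,\pm1\}^r$, with a factor $y$ for each zero of $c$. The Dynkin labels of $c$ are at least $-2$. The label at node $i$ is $-2$ exactly when $i$ is not an end of kind C and $c$ agrees with $-\alpha_i$ on the support of $i$. Call such a node *critical* if also $\mu_i=0$. The critical nodes are those where $\mu+\rho+c$ has a negative label, and that label is $-1$.

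Two critical nodes have disjoint supports, since otherwise their simple roots would have positive inner product. Their reflections therefore commute. Each adds $\alpha_i$ to $c$, and so sets $c$ to zero on the support of $i$. The resulting vector $c'$ has no critical node, because a critical node of $c'$ would have been critical for $c$. With $\mathcal D$ the critical set,
$$[\mu+c]=(-1)^{|\mathcal D|}\,\varphi^{[c']}|\mu\rangle .$$

Conversely, take a term $(\mathcal D,c')$ of (9) that does not annihilate $|\mu\rangle$, and put $c=c'-\sum_{i\in\mathcal D}\alpha_i$. The nodes of $\mathcal D$ are critical for $c$. Any further critical node would have support disjoint from theirs. It would then be critical for $c'$, contradicting the dominance of $\mu+c'$. So the non-zero terms correspond one to one, and $s(f_u)$ equals (9).

*The operator $T(u)$.* Expand the trace in (8), using indices $d_j$ in $M$ and $d_j'$ in $M^\dagger$, for $p\le j\le q$. Put $c_j=d_j-d_j'$. The value $c_j=0$ arises from the two states $d_jd_j'=00$ and $11$.

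Including the prefactor, each coordinate $p<j<q$ has weight $u^{d_j+d_j'-1}$. Bulk node $j$ contributes
$$\varphi_j^{[d'_{j+1}-d'_j]}\,\varphi_j^{[d_j-d_{j+1}]}.$$
This equals $\varphi_j^{[c_j-c_{j+1}]}$ with one exception. If coordinate $j$ is in state $00$ and $j+1$ is in state $11$, it is $\varphi_j^\dagger\varphi_j=1-\pi_j$, so there is an extra term $-\pi_j$.

Apart from its $\pi$ terms, the entry $K_{d_q'd_q}$ is $u^{d_q+d_q'-1}$ times the factors of $\varphi^{[c]}$ at the right end nodes. At a fork it is also summed over $c_r$, with weight $y$ for $c_r=0$. The entry $\tilde K_{d_pd_p'}$ has the same description at the left end. The $\pi$ terms of $K$ require state $00$ at $q$, and those of $\tilde K$ require state $11$ at $p$.

No coordinate is in both states at once, and a fork contributes at most one $\pi$. So in each term, the nodes contributing a factor $-\pi_i$ have disjoint supports. Their coordinates vanish and have total weight 1. Every other zero coordinate has total weight $u^{-1}+u=y$. This is (9). ∎

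If one end is of kind C, the coefficients of $f_u$ generate $R$. Otherwise one must add the spinor characters, whose operators are given by (6). So (6) and (8) generate all the non-commutative characters of the classical diagrams.

As an illustration, take $D_4^{(1)}$ and the empty state. Only the diagonal entries $K={\rm diag}(y/u-2,\ uy)$ and $\tilde K={\rm diag}(y/u,\ uy-2)$ contribute, and the eigenvalue of $T(u)$ is
$$\frac yu\Big(\frac yu-2\Big)+(uy-2)\,uy+(uy-2)\Big(\frac yu-2\Big)=(y^2-1)(y^2-4).$$
This agrees with (5), since $\rho_{\mathfrak g}=(3,2,1,0)$ and $\kappa=6$.

## 4. Higher Genus and Level-Dependence

The handle operator of [22, 23] is a sum over $P_+^k$, so its form changes with the level. This dependence can be removed.

Let $D\in R$ be the product of $1-e^\alpha$ over all roots $\alpha$ of $\mathfrak g$, restricted to $\mathfrak h^\sigma$. Let $c_{\mathfrak g}$ be the index of the long-root lattice in the weight lattice of $\mathfrak g$. The Kac-Peterson product formula [14] states that
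$$S_{0\tau}^2=\frac{D(t_\tau)}{c_{\mathfrak g}\,\kappa^{{\rm rk}\,\mathfrak g}}>0 .$$
By (5), $s(D)$ is therefore invertible at every level, and
$$\mathcal H=c_{\mathfrak g}\,(\hat k+h^\vee)^{{\rm rk}\,\mathfrak g}\ s(D)^{-1}\tag{10}$$
has the eigenvalues $S_{0\tau}^{-2}$. Multiplying eigenvalues gives the following result.

**Theorem 3.** *For all $\mathfrak g$, $\sigma$, $k$ and $g\ge0$, all $\lambda_a\in P_+^k$, and all states $\mu,\nu$ of level $k$,*
$$\langle\nu|\,\mathcal H^{g}\,s_{\lambda_1}\cdots s_{\lambda_N}|\mu\rangle=\sum_\tau\psi_{\mu\tau}\overline{\psi_{\nu\tau}}\ S_{0\tau}^{-2g}\prod_{a=1}^N\frac{S_{\lambda_a\tau}}{S_{0\tau}}.\tag{11}$$
*For $\sigma=1$ and $\mu=\nu=k\Lambda^0$, this is the Verlinde dimension ${}^{(k,g)}N_{\lambda_1,\dots,\lambda_N}$ of genus $g$ with $N$ points.*

Unitarity of $S$ shows that $\mathcal H=\sum_{\alpha\in P_+^k}s_{\alpha^*}s_\alpha$ at level $k$. So (11) contains the $su(n)$ formula of [23]. In (11), however, the level enters only through the states.

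For $su(2)$, equation (7) gives
$$s(D)=2+\pi_0+\pi_1-\varphi_0^{\dagger2}\varphi_1^2-\varphi_1^{\dagger2}\varphi_0^2 .$$
The handle operator is $2(\hat k+2)$ times the Green function of this Laplacian. It equals 1 at level 0 and 2 at level 1, as it should.

Threshold behaviour also carries over. Substituting $\pi_i=1-\varphi_i^\dagger\varphi_i$ in (3) gives a normally ordered expansion
$$s(f)=\sum_{\theta,\theta'\in\hat P_+}n_f(\theta',\theta)\ \varphi^{[\theta']}\varphi^{[-\theta]},\qquad 0\le\theta_i\le\ell .$$
A term acts on $|\mu\rangle$ exactly when $\mu-\theta\in\hat P_+$, so $\theta$ is its threshold weight. Thus
$$\langle\nu|s(f)|\mu\rangle=\sum_{\theta:\ \mu-\theta\in\hat P_+}n_f(\theta+\nu-\mu,\ \theta).$$
This relation is triangular, so the coefficients $n_f$ are unique. They can be negative, as they already are for the $su(3)$ adjoint representation [23]. For each $\lambda$, one finite list of signed threshold weights therefore determines fusion with $\lambda$ at all levels.

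Taking traces gives
$$\sum_{k\ge0}t^k\,{\rm Tr}_{\,\hat k=k}\ s(f)=\frac{\sum_\theta n_f(\theta,\theta)\,t^{{\rm lev}\,\theta}}{\prod_i\big(1-t^{a_i^\vee}\big)} .$$
For $\sigma=1$ and $f=\chi_{\lambda_1}\cdots\chi_{\lambda_N}$, the coefficient of $t^k$ is the genus-1 Verlinde dimension whenever all $\lambda_a\in P_+^k$.

## 5. Completeness of the Integrals of Motion

So far, fusion has been used to build conserved quantities. We now show that the model has essentially no others.

Call an operator *finite* if it has finitely many non-zero matrix elements. Let $\mathcal T$ be the norm closure of the algebra generated by the $\varphi_i$ and $\varphi_i^\dagger$. By the bound in Theorem 1, $s$ extends to a map from the continuous $\bar W$-invariant functions on $\mathbb T_0$ into $\mathcal T$. For $\sigma=1$, these are the continuous class functions on the compact simply connected group of $\mathfrak g$.

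**Theorem 4.** *On any affine diagram, let $H=s(f)$ with $f\in R$ non-constant.*

*(a) An operator $X\in\Phi$ commutes with $H$ if and only if*
$$X=\sum_m\hat k^m\,s(f_m)+Y,$$
*with finitely many $f_m\in R$, and with $Y$ finite and commuting with $H$.*

*(b) Suppose $f$ is real-valued. An operator $X\in\mathcal T$ commutes with $H$ if and only if $X=s(G)+Y$, with $G$ a continuous $\bar W$-invariant function on $\mathbb T_0$, and with $Y$ compact and commuting with $H$.*

*The $f_m$ and $G$ are determined by $X$.*

The remainder $Y$ cannot be omitted, since the projector onto any one level is a finite element of $\Phi$. The "if" parts follow from Theorem 1. For the converse we examine $X$ near each face of the cone $\hat P_+$. This device is familiar from quarter-plane Toeplitz operators [10].

**Faces.** For $J\subset I$, let $\mathcal F_J$ have the orthonormal basis $|\mu\rangle$, $\mu\in\hat P$, with $\mu_j\ge0$ required only for $j\in J$. At the nodes outside $J$, let $\varphi_i$ and $\varphi_i^\dagger$ act as two-sided shifts.

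A polynomial $X$ of degree at most $m$ in the generators defines an operator $X_J$ on $\mathcal F_J$, with $X_I=X$. It changes each label by at most $m$, and
$$X_J|\mu\rangle=X_{J'}|\mu\rangle\qquad\text{if }J'\subset J\text{ and }\mu_i\ge m\text{ for all }i\in J\setminus J'.\tag{12}$$
The matrix element $\langle\mu+\gamma|X_J|\mu\rangle$ is a polynomial in the labels $\mu_i$, $i\notin J$. By (12), $X_J$ therefore depends only on the operator $X$, and $X\mapsto X_J$ is a homomorphism.

If $X$ contains no $N_i$, then $X_J$ commutes with translations at the nodes outside $J$, and (12) gives $\|X_J\|\le\|X\|$. So the homomorphism extends to $\mathcal T$. We call $X_\emptyset$ the *symbol* of $X$. Finite and compact operators have symbol zero, which gives the uniqueness claim.

For $J\ne I$, identify $|\mu\rangle$ with $\sum_{w\in W_J}{\rm sgn}(w)\,e^{w(\mu+\rho)}$. Then $\mathcal F_J$ is the space of $W_J$-antisymmetric elements of $\mathbb C[\hat P]$. Up to a constant rescaling of the norm, its completion is the antisymmetric part of $L^2(\mathbb T)$, where $\mathbb T={\rm Hom}(\hat P,U(1))$.

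For any $f'\in R$, the operator $s(f')_J$ is multiplication by $f'$. Indeed, the two agree by (L) when the labels outside $J$ are large, and both commute with translations of those labels. Hence, if $X$ commutes with $H$, then $X_J$ commutes with multiplication by $f$.

We need one property of $f$. Its support contains a non-zero weight, whose orbit spans $\hat P_0\otimes\mathbb R$ by irreducibility. So for every node $i$, the support contains weights with $\beta_i>0$ and, after applying $w_i$, weights with $\beta_i<0$.

**Proof of (a).** Put $G=X_\emptyset$. It acts by $Ge^\xi=\sum_\gamma G_\gamma(\xi)\,e^{\xi+\gamma}$, a finite sum with polynomial coefficients.

*Step 1: $G$ commutes with each $w_i$.* Put $A=1-w_i$, and consider the operator
$$Z=X_{\{i\}}A-AG\tag{13}$$
on $\mathbb C[\hat P]$. It commutes with $f$. By (12), $Ze^\xi=0$ for large $\xi_i$. We show by downward induction on $\xi_i$ that $Z=0$.

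Suppose that $Ze^\xi=0$ whenever $\xi_i>b$. Let $f_-$ be the part of $f$ with the least $i$-th label, say $-a<0$. For every $\eta$ with $\eta_i=b+a$,
$$Z(f_-e^\eta)=Z(fe^\eta)=f\,Ze^\eta=0 .$$
On the hyperplane $\xi_i=b$ we have $w_i\xi=\xi-b\alpha_i$. So there $Ze^\xi=\sum_\gamma z_\gamma(\xi)\,e^{\xi+\gamma}$ is a finite sum, with coefficients polynomial in the remaining labels.

Suppose that some $z_\gamma\neq0$. In a lexicographic order on $\hat P$, take the largest such $\gamma$ and the largest $\beta$ occurring in $f_-$. The coefficient of $e^{\eta+\beta+\gamma}$ in $Z(f_-e^\eta)$ is $f_\beta\,z_\gamma(\eta+\beta)$. It vanishes for all such $\eta$, which is a contradiction. This completes the induction.

Since $A(1+w_i)=0$, the identity $Z=0$ gives $(1-w_i)G(1+w_i)=0$. Equivalently, $G'(1+w_i)=0$, where $G'=G-w_iGw_i$. For large $\xi_i$, the polynomials $G'e^\xi$ and $G'e^{w_i\xi}$ have no exponent in common, so both vanish. The coefficients of $G'$ are polynomials in $\xi$, and hence $G'=0$.

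*Step 2: the form of $G$.* By Step 1, $G_{w\gamma}(w\xi)=G_\gamma(\xi)$ for all $w\in W$. The group $W$ contains the translations $\xi\mapsto\xi+({\rm lev}\,\xi)\,\eta$, where $\eta$ runs over a lattice of full rank in $\hat P_0\otimes\mathbb R$ [14, §6.5].

Weights of non-zero level thus have infinite orbits, so only level-0 weights $\gamma$ occur in $G$. These are fixed by the translations. Each polynomial $G_\gamma$ is then translation invariant, and so depends only on ${\rm lev}\,\xi$. Therefore $G$ is the symbol of $\sum_m\hat k^ms(f_m)$ for some $f_m\in R$. Subtracting this operator from $X$ leaves an operator $Y$ that commutes with $H$ and has $Y_\emptyset=0$.

*Step 3: $Y_J=0$ for every $J\neq I$.* We use induction on $|J|$. Let $J\neq\emptyset$, and suppose that $Y_{J\setminus\{j\}}=0$ for all $j\in J$. By (12), $Y_J$ annihilates every state with a large label in $J$. Its image therefore lies in the span of states whose labels in $J$ are bounded.

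Fix $j\in J$. The exponents of the corresponding antisymmetric polynomials have bounded $j$-th label. But the image of $Y_J$ is stable under multiplication by $f$, and this strictly raises the largest $j$-th label of any non-zero Laurent polynomial. So the image is zero.

Finally, apply (12) with $J=I$ and $J'=I\setminus\{i\}$. It shows that $Y$ annihilates every state with a large label at any node. Only finitely many states remain, so $Y$ is finite. ∎

**Proof of (b).** We replace the degree arguments by time evolution; compare the scattering theory on a Weyl chamber in [5].

Let $\partial_i$ be the derivative on $\mathbb T$ with $\partial_ie^\xi={\rm i}\,\xi_ie^\xi$. Then $v=\partial_if$ is a non-zero real trigonometric polynomial, so $v\neq0$ almost everywhere. Let $\Pi_C$ project onto the $e^\xi$ with $\xi_i>C$. We have
$$e^{-{\rm i}tf}(-{\rm i}\partial_i)\,e^{{\rm i}tf}=-{\rm i}\partial_i+tv .$$
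As $t\to\pm\infty$, the operators $(-{\rm i}\partial_i+tv-C)/|t|$ converge to $\pm v$ on trigonometric polynomials, which form a common core. They therefore converge in the strong resolvent sense. Since $0$ is not an eigenvalue of $v$, their positive spectral projections converge strongly [17, Theorems VIII.24 and VIII.25]:
$$e^{-{\rm i}tf}\,\Pi_C\,e^{{\rm i}tf}\ \longrightarrow\ \mathbf 1_{\{\pm v>0\}}\qquad(t\to\pm\infty),\tag{14}$$
for every $C$.

The symbol $G=X_\emptyset$ is now multiplication by a continuous function on $\mathbb T$. The operator $Z$ of (13) is bounded and commutes with $e^{{\rm i}tf}$. Approximating $X$ by polynomials and using (12), we find $\|Z\Pi_C\|\to0$ as $C\to\infty$. By (14), for any $\phi\in L^2(\mathbb T)$,
$$\|Z\,\mathbf 1_{\{\pm v>0\}}\phi\|=\lim_{t\to\pm\infty}\|Z\,\Pi_C\,e^{{\rm i}tf}\phi\|\le\|Z\Pi_C\|\,\|\phi\| .$$
Letting $C\to\infty$ gives $Z=0$. Applying $Z$ to the constant function 1 gives $w_iG=G$.

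This holds for all $i$, so the Fourier coefficients of $G$ are constant on $W$-orbits. Being square-summable, they vanish at non-zero level. Thus $G$ is a continuous invariant function on $\mathbb T_0$. The operator $Y=X-s(G)$ commutes with $H$ and has $Y_\emptyset=0$.

Again we use induction on $|J|$. Suppose that $J\neq\emptyset$ and $Y_{J\setminus\{j\}}=0$ for all $j\in J$. Let $Q_C$ project onto the states with $\mu_j\le C$ for all $j\in J$. Choose a polynomial $Y'$ with $\|Y-Y'\|<\delta$. Then $\|Y'_{J\setminus\{j\}}\|<\delta$, and (12) gives $\|Y_J(1-Q_C)\|\le2|J|\delta$ for large $C$. Hence
$$\|Y_J(1-Q_C)\|\to0\qquad(C\to\infty).\tag{15}$$

Let $J\ne I$, and fix $j\in J$. The range of $Q_C$ involves only exponents with bounded $|\xi_j|$. Subtracting two instances of (14) for the node $j$ shows that $Q_Ce^{{\rm i}tf}\phi\to0$ as $t\to\infty$, for every $\phi$ in the completion of $\mathcal F_J$. Therefore
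$$\|Y_J\phi\|=\lim_{t\to\infty}\|Y_Je^{{\rm i}tf}\phi\|\le\|Y_J(1-Q_C)\|\,\|\phi\| ,$$
and $Y_J=0$ by (15).

For $J=I$, the projector $Q_C$ has finite rank, so (15) shows that $Y$ is compact. ∎

Theorem 4 shows that the Hamiltonian (7) alone determines the non-commutative characters: up to a finite operator, $s_\lambda$ is the only conserved element of $\Phi$ with symbol $\chi_\lambda$.

It also shows that the inverse in (10) cannot be avoided. If $\mathcal H$ belonged to $\Phi$, part (a) would give
$$D\sum_mk^mf_m=c_{\mathfrak g}\,(k+h^\vee)^{{\rm rk}\,\mathfrak g}$$
as functions on $\mathbb T_0$, for every $k$. This is impossible, because $D$ vanishes at the identity.

## 6. Conclusion

The non-commutative Verlinde formula (4) and its higher-genus form (11) hold for every simple Lie algebra, and for the NIM-reps twisted by diagram symmetries. On the classical diagrams, the integrals of motion are generated by (6) and the transfer matrix (8). On every diagram they are complete, in the sense of Theorem 4. The analogy drawn in [23] between primary fields and integrals of motion is therefore a classification of the conserved quantities.

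Several problems remain. Commutativity of (8) was obtained by identifying it with a character. We have not derived it from a reflection equation, and doing so might yield an algebraic Bethe ansatz for the forked diagrams.

On the exceptional diagrams, (3) and (7) are explicit, but we have no factorization into Lax matrices.

Finally, the NIM-reps of simple-current and exceptional modular invariants are not covered. For the former, an orbifold of the phase model by a symmetry of the affine diagram is a natural candidate.
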